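\documentclass[leqno,a4paper,12pt]{report}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shr}{\mathscr{R}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Weak spectral synthesis for $p$-adic subanalytic sets}
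\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter*{Introduction}

Let $G$ be a locally compact abelian group and let $A(G)$ be the algebra of Fourier transforms of integrable functions on the dual group. A closed subset $E$ of $G$ determines two closed ideals of $A(G)$: the ideal $I(E)$ of functions which vanish on $E$, and the closure $J(E)$ of the functions with compact support disjoint from $E$. One calls $E$ a set of synthesis if $I(E)=J(E)$. Following Warner~\cite{Wa87}, one calls it a set of weak synthesis if there is an integer $N$ such that $f^N\in J(E)$ for all $f\in I(E)$. By Malliavin's theorem, both properties fail for some closed set as soon as $G$ is not discrete (see~\cite{Ma59} and~\cite[\S\,7.6]{Ru62}). The problem is then to decide whether they hold for the sets which occur in geometry, and first of all for algebraic varieties.

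In $\R^n$, the circle is a set of synthesis~\cite{He58}. The spheres of dimension at least $2$ are not~\cite{Sc48}, but they are sets of weak synthesis~\cite{Va66}. Domar~\cite{Do71} introduced a method of smoothing along $E$ and used it to treat hypersurfaces with non vanishing Gaussian curvature. There are extensions to curves in $\R^3$~\cite{Do76} and to hypersurfaces of constant relative nullity~\cite{Mu82,Gu94}, and there are results for orbits of Lie groups~\cite{KM80}. All of these rely on a curvature hypothesis or on a group of symmetries. We are not aware of a result, over any local field, which covers varieties of arbitrary dimension and codimension.

\smallskip
In this paper we solve the problem of weak synthesis for varieties over $p$-adic fields. Let $K$ be a finite extension of $\Q_p$ and let $E$ be a closed, locally subanalytic subset of $K^n$ of dimension at most $d$, with $d\geq1$. For instance, $E$ may be any algebraic set or any closed analytic submanifold. Nothing is assumed on its curvature or on its singularities. We shall prove (see Theorems~\ref{th:main} and~\ref{th:PS}):\\
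(1) any product of $d$ elements of $I(E)$ belongs to $J(E)$,\\
(2) if $E$ carries a non zero distribution whose Fourier transform is in $L^s$, with $1\leq s<\infty$, then it carries a non zero positive measure with the same property.

By (1), $E$ is a set of weak synthesis, and every $p$-adic curve is a set of synthesis. Statement (2) is related to Wiener's conjecture, according to which the zero set of $\wh f$ decides whether the translates of $f$ span a given Lebesgue space. Lev and Olevskii~\cite{LO11} disproved this conjecture on $\Z$ and on $\R$. It follows from (2) that it is true on $K^n$ when the zero set is locally subanalytic. For submanifolds of $\R^n$, the admissible exponents $s$ are studied in~\cite{AN04,GIZZ23,DI26,De26}.

\smallskip
The paper is organized as follows.

\textbf{Chapter~\ref{ch:sub}} collects the results of Denef--van den Dries, Cluckers and Cluckers--Comte--Loeser on which we rely, and draws two consequences from them.

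In \textbf{Chapter~\ref{ch:inf}} we construct a substitute for the missing symmetries. Over the field of Puiseux series with coefficients in $K$, the exponential of a discontinuous derivation of $K$ is an automorphism. We arrange that it preserves finitely many given subanalytic sets and that it acts like a prescribed translation near a generic point. Approximate invariance under translations is the theme of Halupczok's t-stratifications~\cite{Ha14}, and derivations compatible with a family of functions are a familiar tool in model theory (see~\cite{Ki10,FK21}). We shall not need the results of these papers.

\textbf{Chapter~\ref{ch:av}} contains the main estimate, Theorem~\ref{th:estimate}. Near a generic point of a subanalytic manifold, averaging a distribution over the balls of a given radius increases the $\ell^s$-norm of its Fourier transform by at most a constant factor, which does not depend on the radius. No oscillatory integral is evaluated. We show instead that translating by one step in the tree of balls amounts to a permutation of the frequencies.

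In \textbf{Chapter~\ref{ch:syn}} we deduce (1) and (2). At generic points we follow Domar's scheme. The other points are reached by induction on the dimension, at the cost of one factor from $I(E)$ at each step, in the same way as exponents add up for unions in~\cite{Wa87}. The method is ultrametric and we prove nothing over $\R$. We end with some open questions.

\chapter{Subanalytic sets}\label{ch:sub}

\section{Review}

\subsubsection*{Notations and conventions}

We fix a finite extension $K$ of $\Q_p$, with valuation ring $\sho$, uniformizer $\varpi$ and residue field of cardinality $q$. We normalize the absolute value by $|\varpi|=q^{-1}$ and we use the maximum norm on $K^m$. A \emph{radius} is an element of $q^\Z$, and $B(x,r)=\{y;\,|y-x|\leq r\}$. The Haar measure $\vol$ on $K^m$ gives the mass $r^m$ to a ball of radius $r$. We denote by $P_k$ the group of $k$-th powers in $K^\times$. It is open.

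We fix a character $\psi$ of $K$ which is trivial on $\sho$ and non trivial on $\varpi^{-1}\sho$.

A restricted power series is an element of $\sho[[X_1,\dots,X_m]]$ whose coefficients tend to $0$. We allow $m=0$. Such a series defines a function on $\sho^m$, which is extended by $0$ to $K^m$. If $\shr$ is a set of restricted power series, $\shl(\shr)$ denotes the language of rings, enlarged by predicates for $\sho$ and the $P_k$ and by a function symbol for each element of $\shr$.

A subset of $K^m$ is \emph{subanalytic} if it is defined by a first order formula of some $\shl(\shr)$. Since constants are allowed in $\shr$, no parameters are needed. A map is subanalytic if its graph is. A family $(X_w)_{w\in W}$ is subanalytic if $W$ and $\{(w,x);\,x\in X_w\}$ are. A set is \emph{locally subanalytic} if its intersection with every ball is subanalytic. Its dimension is the largest dimension of these intersections.

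In formulas, a radius is represented by an element of $K^\times$ and a ball by a center and a radius. We may therefore quantify over balls and radii, and use them as parameters of subanalytic families.

\subsubsection*{Known results}

The next theorem is due to Denef and van den Dries~\cite{DD88}. See also~\cite{Cl04} and~\cite[\S\,3]{CCL10}.

\begin{theorem}\label{th:basic}
\begin{enumerate}[\rm(i)]
\item A surjective subanalytic map has a subanalytic section. In a subanalytic family, the finite members have bounded cardinality.
\item The dimension of subanalytic sets does not increase under subanalytic maps. A non empty set has dimension $0$ if and only if it is finite. A subset of $K^m$ has dimension $<m$ if and only if it has no interior point, if and only if it has measure $0$. If $X\neq\emptyset$, then $\dim(\overline X\setminus X)<\dim X$.
\item A subanalytic map on an open subset of $K^m$ is analytic outside a subanalytic set of dimension $<m$.
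\item A subanalytic subset of $K^n$ is a finite disjoint union of sets $\Gamma(U)$, where $U$ is open and subanalytic in some $K^k$, and $\Gamma\colon U\to K^n$ is a continuous subanalytic section of a coordinate projection $K^n\to K^k$.
\end{enumerate}
\end{theorem}

Let $W$ be a subanalytic set. A \emph{cell} over $W$ is a subset of $W\times K$ of the form
\[
\{(w,c);\; w\in W',\ |\alpha(w)|<|c-\gamma(w)|<|\beta(w)|,\ c-\gamma(w)\in\mu P_k\},
\]
where $W'\subset W$ and $\alpha,\beta,\gamma\colon W\to K$ are subanalytic, $\mu\in K$, and either inequality may be omitted. The function $\gamma$ is the \emph{center}. If $\mu=0$, the cell is contained in the graph of $\gamma$. If $\mu\neq0$, its fibers are open.

\begin{theorem}\label{th:cells}
\begin{enumerate}[\rm(i)]
\item {\rm(\cite[\S\,2]{Cl04})} Let $X\subset W\times K$ and $g_1,\dots,g_l\colon X\to K$ be subanalytic. Then $X$ is a finite disjoint union of cells, on each of which the $|g_i(w,c)|$ depend only on $w$ and on $|c-\gamma(w)|$.
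\item {\rm(\cite[Th.~4.2]{Cl04}, after Denef~\cite{De85})} Let $(X_w)_{w\in W}$ be a subanalytic family of bounded subsets of $K^m$. There are subanalytic functions $g_1,\dots,g_l\colon W\to K$ such that $\vol X_w$ depends only on $(|g_1(w)|,\dots,|g_l(w)|)$.
\item {\rm(\cite[Prop.~2.4]{CCL10})} Let $X\subset W\times K^m$ be subanalytic. There are a constant $L$ and a finite subanalytic partition of $X$ with the following property. After a permutation of the coordinates of $K^m$, each part is a cell over $W\times K^{m-1}$ whose center is $L$-Lipschitz on the base of the cell, for each fixed $w\in W$.
\end{enumerate}
\end{theorem}

We shall use the following remark twice. Given finitely many cells, choose a radius $\kappa>1$ such that $B(1,\kappa^{-1})$ is contained in all the groups $P_k$ involved. Then, for each of these cells,
\begin{equation}\label{eq:kappa}
\left\{\parbox{58ex}{if $(w,c)$ is in the cell and $|c'-c|\leq\kappa^{-1}|c-\gamma(w)|$, then $(w,c')$ is in the cell and $|c'-\gamma(w)|=|c-\gamma(w)|$.}\right.
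\end{equation}

\section{Curves and volumes}

\subsubsection*{Covering a curve by balls}

\begin{lemma}\label{le:curve}
Let $(Y_w)_{w\in W}$ be a subanalytic family of subsets of $K^m$ of dimension $\leq1$. There is a constant $C$ such that, for any $w$, any ball $B$ of radius $r$ and any radius $\delta\leq r$, the set $Y_w\cap B$ meets at most $Cr/\delta$ balls of radius $\delta$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. By Theorem~\ref{th:cells}~(iii) we may assume that the family is a single cell with $L$-Lipschitz center. Let $Y'_w\subset K^{m-1}$ be the projection of $Y_w$.

\smallskip\noindent
(i) If $\mu=0$, then $Y_w$ is the graph of an $L$-Lipschitz function on $Y'_w$. Above a ball of radius $\delta$ of $K^{m-1}$ it meets at most $\max(1,L)$ balls of radius $\delta$. We conclude by the induction hypothesis applied to $(Y'_w)$.

\smallskip\noindent
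(ii) If $\mu\neq0$, the fibers of $Y_w\to Y'_w$ are open, so that $Y'_w$ is finite. Its cardinality is bounded independently of $w$. Hence $Y_w$ lies in a bounded number of lines parallel to the last axis, and each of them meets at most $r/\delta$ balls of radius $\delta$ in $B$.
\end{proof}

\subsubsection*{Comparing volumes}

The equality of two volumes need not be a subanalytic condition. We replace it by a stronger condition which is.

\begin{definition}\label{def:approx}
Let $(X_w)_{w\in W}$ be a subanalytic family of bounded sets. Choose $g_1,\dots,g_l$ as in Theorem~\ref{th:cells}~(ii). For a member $X$ of the family, set
\[
\Sigma(X)=\{(|g_1(w)|,\dots,|g_l(w)|);\; w\in W,\ X_w=X\}.
\]
For two members $X$ and $X'$, we write $X\approx X'$ if $\Sigma(X)=\Sigma(X')$.
\end{definition}

This is an equivalence relation. The set of pairs $(w,w')$ such that $X_w\approx X_{w'}$ is subanalytic, and
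\begin{equation}\label{eq:approx}
X\approx X'\quad\text{implies}\quad\vol X=\vol X'.
\end{equation}

\chapter{Infinitesimal translations}\label{ch:inf}

\section{Puiseux series}

Let $\KK=\bigcup_{m\geq1}K((t^{1/m}))$ be the field of formal Puiseux series and let $\ord\colon\KK\to\Q\cup\{+\infty\}$ be the order in $t$. For a vector, $\ord$ denotes the smallest order of its coordinates. We endow $\KK$ with the valuation ring
\[
\OO=\{y_0+\eta;\; y_0\in\sho,\ \ord\eta>0\},
\]
and we write $|y|\leq|y'|$ for $y\in y'\OO$. Note that
\begin{equation}\label{eq:ord}
|y|\leq|y'|\ \Rightarrow\ \ord y\geq\ord y',\qquad
\ord y>\ord y'\ \Rightarrow\ |y|<|y'|.
\end{equation}
In particular, the order of a radius of $\KK$ is well defined, and it is unchanged when the radius is multiplied by an element of $q^\Z$.

For a restricted power series $F$, set $F_\alpha=\partial^\alpha F/\alpha!$. We extend $F$ to $\OO^m$ by Taylor's formula,
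\begin{equation}\label{eq:taylor}
F(y_0+\eta)=\sum_\alpha F_\alpha(y_0)\,\eta^\alpha\qquad(y_0\in\sho^m,\ \ord\eta>0),
\end{equation}
and by $0$ outside $\OO^m$. The field $\KK$ is henselian, with the same residue field as $K$ and with value group $\Q\times\Z$, and~\eqref{eq:taylor} defines an analytic structure on it. The quantifier elimination for such fields gives the next result. See~\cite{DHM99} for $K=\Q_p$ and~\cite[\S\,6.3]{CL11} in general.

\begin{theorem}\label{th:transfer}
For any $\shr$, the $\shl(\shr)$-structure $\KK$ is an elementary extension of $K$. In other words, a first order formula with parameters in $K$ holds in $K$ if and only if it holds in $\KK$.
\end{theorem}

Thus every subanalytic set, map or family has a canonical extension to $\KK$. We denote it by the same letter.

\section{Derivations and automorphisms}

In this section, $\shr$ is a countable set of restricted power series which is stable under partial derivatives.

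\subsubsection*{Generic points}

\begin{definition}
\begin{enumerate}[\rm(a)]
\item An \emph{$\shr$-derivation} is a derivation $D$ of the ring $K$ such that
$D(F(y))=\sum_i\partial_iF(y)\,Dy_i$ for all $F\in\shr$ and all $y$ with coordinates in $\sho$. No continuity is required.
\item A point $x\in K^d$ is \emph{$\shr$-generic} if for any $v\in K^d$ there is an $\shr$-derivation $D$ with $Dx=v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:generic}
Almost every point of $K^d$ is $\shr$-generic.
\end{lemma}

\begin{proof}
(i) Let $\Omega$ be the $K$-vector space generated by symbols $dy$, for $y\in K$, subject to the relations
\[
d(y+y')=dy+dy',\quad d(yy')=y\,dy'+y'dy,\quad d(F(y))=\sum_i\partial_iF(y)\,dy_i,
\]
the last one for $F\in\shr$ and $y$ with coordinates in $\sho$. The $\shr$-derivations are the linear forms on $\Omega$. Hence $x$ is $\shr$-generic if and only if $dx_1,\dots,dx_d$ are linearly independent.

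\smallskip\noindent
(ii) Assume that the coordinates of $x$ are distinct and that $\sum_i c_i\,dx_i=0$ in $\Omega$, with $c\neq0$. This equality follows from finitely many relations. Let $y_1,\dots,y_m$ be distinct elements of $K$, beginning with $x_1,\dots,x_d$ and including all the elements which occur in these relations. Each relation comes from a function $H$ of one of the forms
\[
X_k-X_i-X_j,\qquad X_k-X_iX_j,\qquad X_k-F(X_{i_1},\dots,X_{i_e})\quad(F\in\shr),
\]
which is analytic near $y$ and vanishes at $y$. The covector $\sum_ic_i\,dX_i$ is a linear combination of the differentials of these functions at $y$.

Choose among them $H_1,\dots,H_l$ whose differentials at $y$ form a basis of the span of all these differentials. Let $M\subset K^m$ be the set of common zeros of $H_1,\dots,H_l$ at which their differentials are independent. Then $M$ is a subanalytic set and an analytic manifold. Since $\sum_ic_i\,dX_i$ vanishes on $T_yM$, the point $x$ is a critical value of the projection $M\to K^d$.

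\smallskip\noindent
(iii) The set of critical values of this projection is subanalytic. If it had an interior point, Theorem~\ref{th:basic} would give an analytic section, defined on some ball, with values in the critical set. This is absurd, so this set has measure $0$. Since only countably many manifolds $M$ arise in~(ii), the lemma follows.
\end{proof}

\subsubsection*{Automorphisms}

\begin{proposition}\label{pro:auto}
Let $x_0\in K^d$ be $\shr$-generic, let $a\in\Q_{>0}$ and let $v\in\KK^d$ with $\ord v\geq a$. There is an automorphism $\tau$ of the $\shl(\shr)$-structure $\KK$ such that
\begin{enumerate}[\rm(a)]
\item $\ord(\tau y-y)\geq\ord y+a$ for all $y\in\KK$, and in particular $|\tau y|=|y|$,
\item $\ord(\tau x-x-v)>a$ for all $x\in\KK^d$ with $\ord(x-x_0)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $v_0\in K^d$ be the coefficient of $t^a$ in $v$ and let $D$ be an $\shr$-derivation with $Dx_0=v_0$. We let $D$ act on Puiseux series coefficientwise. This gives a derivation of $\KK$ such that $Dt^a=0$ and $\ord Dy\geq\ord y$. Set
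\[
\tau y=\sum_{j\geq0}\frac{t^{ja}}{j!}\,D^jy.
\]
The series converges $t$-adically. By Leibniz's rule, $\tau$ is a field automorphism, whose inverse is obtained by replacing $D$ with $-D$. Property~(a) is clear. For $x$ as in~(b), we have $\ord(Dx-v_0)>0$ and $\ord(\tau x-x-t^aDx)\geq2a$. This gives~(b).

\smallskip\noindent
(ii) The automorphism $\tau$ preserves the groups of $k$-th powers, and it preserves $\OO$ by~(a). It remains to check that $\tau(F(y))=F(\tau y)$ for $F\in\shr$ and $y\in\OO^m$.

Apply $D$ to~\eqref{eq:taylor}. Since $\shr$ is stable under partial derivatives, we get
\begin{equation}\label{eq:chain}
D(F_\alpha(y))=\sum_i\partial_iF_\alpha(y)\,Dy_i\quad\text{for all $\alpha$ and all $y\in\OO^m$.}
\end{equation}
Let $u$ be a formal variable with $Du=0$. Set
\[
y(u)=\sum_j\frac{u^j}{j!}D^jy,\quad
S(u)=\sum_j\frac{u^j}{j!}D^j(F(y)),\quad
S'(u)=\sum_\alpha F_\alpha(y)\,(y(u)-y)^\alpha.
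\]
The derivation $\partial_u-D$ kills $y(u)$ and $S(u)$. By~\eqref{eq:chain} it also kills $S'(u)$. As $S(0)=S'(0)$, we have $S=S'$. Substituting $u=t^a$ gives $\tau(F(y))=F(\tau y)$.
\end{proof}

\begin{lemma}\label{le:autovol}
Let $\tau$ be as in Proposition~\ref{pro:auto}. In the situation of Definition~\ref{def:approx}, assume that the family and the functions $g_i$ are defined by formulas of $\shl(\shr)$. Then $\tau(X)\approx X$ for every member $X$ of the family over $\KK$.
\end{lemma}

\begin{proof}
We have $\tau(X_w)=X_{\tau w}$ and $|g_i(\tau w)|=|\tau g_i(w)|=|g_i(w)|$. Hence $\Sigma(\tau X)=\Sigma(X)$.
\end{proof}

\chapter{Averages along a subanalytic map}\label{ch:av}

In this chapter, $U$ is an open subanalytic subset of $\sho^d$, with $d\geq1$, and $\Gamma\colon U\to\sho^n$ is a continuous subanalytic map.

For $\lambda=(\xi,c)\in K^n\times K$, $z\in K$ and a ball $b\subset U$, we set
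\begin{gather*}
\Phi_\lambda(x)=\xi\cdot\Gamma(x)-c,\qquad \lambda+z=(\xi,c+z),\\
X(\lambda,b)=\{x\in b;\;\Phi_\lambda(x)\in\sho\}.
\end{gather*}
The sets $X(\lambda,b)$ form a subanalytic family, and they depend only on $b$ and on the class of $\lambda$ modulo $\sho^{n+1}$. For any function $h$ on $K/\sho$ we have
\begin{equation}\label{eq:layer}
\int_b h(\Phi_\lambda(x))\,dx=\sum_{z\in K/\sho}h(z)\,\vol X(\lambda+z,b).
\end{equation}

\section{Values of the phase}

A ball $B$ of radius $r$ contains $(r/\delta)^d$ balls of radius $\delta$. The next lemma says that the values of $\xi\cdot\Gamma$ which contribute to the integral of $\psi(\xi\cdot\Gamma)$ over at least one of them lie in a set of measure $O(r/\delta)$.

\begin{lemma}\label{le:values}
There are a radius $C\geq q$ and a subanalytic family of subsets $Z(\xi,B,\delta)$ of $K$ with the properties below. The family is indexed by the $\xi\in K^n$, the balls $B\subset U$ and the radii $\delta\leq r$, where $r$ is the radius of $B$.
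\begin{enumerate}[\rm(a)]
\item The set $Z=Z(\xi,B,\delta)$ depends only on $B$, $\delta$ and the class of $\xi$ modulo $\sho^n$.
\item It is the union of at most $C$ balls of radius $Cr/\delta$.
\item For any ball $b\subset B$ of radius $\delta$,
\[
\int_b\psi(\xi\cdot\Gamma)\,dx=\int_b\psi(\xi\cdot\Gamma)\,\one_Z(\xi\cdot\Gamma)\,dx.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent a ball $b$ as $B(x,|h|)$ and write $w=(\xi,x,h)$. By Theorem~\ref{th:cells}~(ii), $\vol X((\xi,c),b)$ is determined by the absolute values of finitely many subanalytic functions of $(w,c)$. Apply Theorem~\ref{th:cells}~(i) to these functions. Let $\gamma_1,\dots,\gamma_l$ be the centers of the cells and let $\kappa$ be as in~\eqref{eq:kappa}.

Define $Z_0(\xi,b)$ as the set of $c\in K$ such that
\[
\min_j|c-\gamma_j(w')|\leq q\kappa
\]
for \emph{all} $w'=(\xi',x',h')$ with $\xi'-\xi\in\sho^n$ and $B(x',|h'|)=b$. These sets form a subanalytic family and
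\begin{equation}\label{eq:Z0}
\vol Z_0(\xi,b)\leq lq\kappa.
\end{equation}
If $c\notin Z_0(\xi,b)$, then for some $w'$ as above, $c$ is at distance $>q\kappa$ from all the $\gamma_j(w')$. By~\eqref{eq:kappa} we get
\begin{equation}\label{eq:const}
\vol X((\xi,c'),b)=\vol X((\xi,c),b)\quad\text{if $c\notin Z_0(\xi,b)$ and $|c'-c|\leq q$.}
\end{equation}

\smallskip\noindent
(ii) Let $Z_1=Z_1(\xi,B,\delta)$ be the union of the $Z_0(\xi,b)$ over the balls $b\subset B$ of radius $\delta$. By Theorem~\ref{th:basic}~(i), we can choose, subanalytically in $c\in Z_1$ and in the parameters, a point $x(c)\in B$ such that $c\in Z_0(\xi,B(x(c),\delta))$.

The sets $x(Z_1)$ form a subanalytic family of sets of dimension $\leq1$. By Lemma~\ref{le:curve}, $x(Z_1)$ meets at most $C_1r/\delta$ balls $b$ of radius $\delta$, and $Z_1$ is covered by the corresponding sets $Z_0(\xi,b)$. By~\eqref{eq:Z0},
\[
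\vol Z_1\leq C_2\,r/\delta.
\]
The constants $C_1$ and $C_2$ do not depend on $\xi$, $B$ or $\delta$.

\smallskip\noindent
(iii) Decompose the family $Z_1$ into $l'$ cells and let $\kappa'$ be as in~\eqref{eq:kappa} for these cells. If $c$ lies in the fiber of a cell with center $\gamma$ and $c\neq\gamma$, then this fiber contains the ball $B(c,|c-\gamma|/\kappa')$. Hence $|c-\gamma|\leq\kappa'\vol Z_1$.

Choose a radius $C\geq\max(q,l',\kappa'C_2)$. Then $Z_1$ meets at most $C$ balls of radius $Cr/\delta$. We define $Z$ as the union of these balls. Properties (a) and (b) are satisfied.

\smallskip\noindent
(iv) By~\eqref{eq:layer}, the difference of the two sides of~(c) is the sum of the terms $\psi(c)\vol X((\xi,c),b)$ over $c\in(K\setminus Z)/\sho$. The set $K\setminus Z$ is a union of cosets of $\varpi^{-1}\sho$. On each of them the volume is constant by~\eqref{eq:const}, and the values of $\psi$ add up to $0$.
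\end{proof}

\section{Translations and permutations}

We fix $C$ and $Z$ as in Lemma~\ref{le:values}. For a ball $B\subset U$ of radius $r$ and radii $\delta\leq r$ and $R\geq1$, we set
\[
\rho=Cr/\delta,\qquad
\Lambda_R=\{\lambda=(\xi,c)\in K^{n+1};\;|\lambda|\leq R,\ c\in Z(\xi,B,\delta)\}.
\]
The set $\Lambda_R$ is a finite union of cosets of $\sho^{n+1}$. We denote by $\overline\Lambda_R$ the set of these cosets.

\begin{proposition}\label{pro:perm}
There is a subanalytic subset $U'$ of $U$, with $\dim(U\setminus U')<d$, such that for any $x_0\in U'$ and any sufficiently small radius $r$, the ball $B=B(x_0,r)$ has the following property.

Let $\eps<\delta\leq r$ and $R\geq1$ be radii and let $v\in K^d$ with $|v|\leq q\eps$. Then there is a permutation $\sigma$ of $\overline\Lambda_R$ such that
\[
\vol X(\sigma(\lambda)+z,\,b+v)=\vol X(\lambda+z,\,b)
\]
for all $\lambda\in\overline\Lambda_R$, all balls $b\subset B$ of radius $\eps$ and all $z\in K$ with $|z|\leq\rho$.
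\end{proposition}

\begin{proof}
(i) We first introduce a first order condition. Let $B,\delta,\eps,R,v$ be given. Since $|v|\leq r$, the map $b\mapsto b+v$ permutes the balls of radius $\eps$ in $B$. For $\lambda,\lambda'\in\Lambda_R$, write $\lambda\to_v\lambda'$ if
\[
X(\lambda'+z,b+v)\approx X(\lambda+z,b)
\]
for all balls $b\subset B$ of radius $\eps$ and all $z$ with $|z|\leq\rho$. For $v=0$ this is an equivalence relation on $\Lambda_R$. Denote by $[\lambda]$ the class of $\lambda$. It is a union of cosets of $\sho^{n+1}$.

The sets $[\lambda]$ form a subanalytic family of bounded sets, indexed by $(\lambda,B,\delta,\eps,R)$. We apply Definition~\ref{def:approx} to this second family also. Let $U'$ be the set of $x_0\in U$ such that
\begin{equation}\label{eq:cond}
\left\{\parbox{58ex}{there is a radius $r_0$ with $B(x_0,r_0)\subset U$ such that, for all $r\leq r_0$, all $\delta,\eps,R,v$ as in the statement and all $\lambda\in\Lambda_R$, there is $\lambda'\in\Lambda_R$ with $\lambda\to_v\lambda'$ and $[\lambda']\approx[\lambda]$.}\right.
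\end{equation}
The set $U'$ is subanalytic.

\smallskip\noindent
(ii) Let us check that~\eqref{eq:cond} gives the permutation $\sigma$. Assume that $\lambda\to_v\lambda'$ and $\mu\to_v\mu'$. Since $\approx$ is an equivalence relation, we have $[\lambda]=[\mu]$ if and only if $[\lambda']=[\mu']$. Hence $[\lambda]\mapsto[\lambda']$ is a well defined injection of the finite set of classes into itself, and therefore a bijection.

By~\eqref{eq:approx}, the classes $[\lambda]$ and $[\lambda']$ contain the same number of cosets of $\sho^{n+1}$. Choosing a bijection between their cosets for each class, we obtain a permutation $\sigma$ of $\overline\Lambda_R$ with $\lambda\to_v\sigma(\lambda)$. It has the required property, again by~\eqref{eq:approx}.

\smallskip\noindent
(iii) Choose a countable set $\shr$, stable under partial derivatives and containing $\varpi$, such that $\shl(\shr)$ defines $\Gamma$, the family $Z$, and the functions $g_i$ used in the two applications of Definition~\ref{def:approx}. We shall show that every $\shr$-generic point $x_0\in U$ satisfies~\eqref{eq:cond}. By Lemma~\ref{le:generic}, $U\setminus U'$ will then have measure $0$, hence dimension $<d$.

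By Theorem~\ref{th:transfer}, it is enough to check~\eqref{eq:cond} over $\KK$. There we take $r_0=|t|$. Let $r,\delta,\eps,R,v,\lambda$ be given over $\KK$ and set $a=\ord\eps$. By~\eqref{eq:ord},
\[
\ord v\geq a\geq\ord\delta\geq\ord r>0.
\]
Let $\tau$ be the automorphism given by Proposition~\ref{pro:auto}. It fixes every radius.

If $x\in B$, then $\ord(x-x_0)>0$, so that $|\tau x-x-v|<\eps$. Hence
\begin{equation}\label{eq:taub}
\tau(b)=b+v\quad\text{for all balls $b\subset B$ of radius $\eps$},\qquad \tau(B)=B.
\end{equation}
If $|z|\leq\rho$, then $\ord z\geq\ord r-\ord\delta$, so that $\ord(\tau z-z)\geq\ord r>0$. Hence
\begin{equation}\label{eq:tauz}
\tau z-z\in\OO\quad\text{for $|z|\leq\rho$.}
\end{equation}

Set $\lambda'=\tau\lambda$. Since $\tau$ fixes $B$, $\delta$, $\eps$ and $R$, it preserves $\Lambda_R$ and the relation $\to_0$. Thus $\lambda'\in\Lambda_R$ and $[\lambda']=\tau([\lambda])$. By~\eqref{eq:taub} and~\eqref{eq:tauz},
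\[
\tau\bigl(X(\lambda+z,b)\bigr)=X(\lambda'+\tau z,\tau(b))=X(\lambda'+z,b+v).
\]
Lemma~\ref{le:autovol}, applied to each of the two families, gives $\lambda\to_v\lambda'$ and $[\lambda']\approx[\lambda]$.
\end{proof}

\section{The main estimate}

Let $B\subset U$ be a ball of radius $r$. For a radius $\delta\leq r$ and a locally constant function $\varphi$ on $B$, we denote by $M_\delta\varphi(x)$ the mean value of $\varphi$ on $B(x,\delta)$.

A \emph{distribution} on $B$ is a linear form $T$ on the space of locally constant functions. We set
\[
T_\delta=T\circ M_\delta,\qquad
\wh T(\xi)=\langle T,\psi(\xi\cdot\Gamma)\rangle\quad\text{for $\xi\in(K/\sho)^n$.}
\]
Note that $T_\delta$ is a measure on $B$, with a density which is constant on the balls of radius $\delta$. We denote by $\|\cdot\|_s$ the $\ell^s$-norm for the counting measure.

\begin{theorem}\label{th:estimate}
Let $B$ be a ball as in Proposition~\ref{pro:perm}. For any distribution $T$ on $B$, any radius $\delta\leq r$ and any $s\in[1,\infty]$, we have
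\[
\|\wh{T_\delta}\|_s\leq C\,\|\wh T\|_s.
\]
\end{theorem}

\begin{proof}
Let $\overline\Lambda=\bigcup_R\overline\Lambda_R$. A ball of radius $\rho$ in $K$ contains $\rho$ cosets of $\sho$. By Lemma~\ref{le:values}~(b),
\begin{equation}\label{eq:fibers}
\text{the fibers of $\overline\Lambda\to(K/\sho)^n$, $(\xi,c)\mapsto\xi$, have at most $C\rho$ elements.}
\end{equation}
Let $\Psi(z)=\psi(z)$ for $|z|\leq\rho$, and $\Psi(z)=0$ otherwise. For $\lambda\in\overline\Lambda$ and a radius $\eps\leq\delta$, set
\[
G_\eps(\lambda)=\langle T,M_\eps(\Psi\circ\Phi_\lambda)\rangle,\qquad
G(\lambda)=\langle T,\Psi\circ\Phi_\lambda\rangle.
\]

\smallskip\noindent
(i) Let $Z=Z(\xi,B,\delta)$. Since $Z$ is a union of balls of radius $\rho$, we have
\[
\psi(y)\one_Z(y)=\rho^{-1}\sum_{c\in Z/\sho}\psi(c)\,\Psi(y-c)\quad\text{for $y\in K$.}
\]
By Lemma~\ref{le:values}~(c) it follows that
\[
\wh{T_\delta}(\xi)=\rho^{-1}\sum_{c\in Z/\sho}\psi(c)\,G_\delta(\xi,c).
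\]
H\"older's inequality and~\eqref{eq:fibers} give
\begin{equation}\label{eq:one}
\|\wh{T_\delta}\|_s\leq\rho^{-1}(C\rho)^{1-1/s}\,\|G_\delta\|_s.
\end{equation}

\smallskip\noindent
(ii) Fix $R\geq1$ and $\eps<\delta$. Let $v$ run over $q^d$ representatives of $B(0,q\eps)$ modulo $B(0,\eps)$, and let $\sigma_v$ be the corresponding permutations of $\overline\Lambda_R$. By~\eqref{eq:layer} with $h=\Psi$ and Proposition~\ref{pro:perm},
\[
M_\eps(\Psi\circ\Phi_{\sigma_v(\lambda)})(x)=M_\eps(\Psi\circ\Phi_\lambda)(x-v)\quad\text{for $x\in B$, $\lambda\in\overline\Lambda_R$.}
\]
The mean of the right hand side over $v$ is $M_{q\eps}(\Psi\circ\Phi_\lambda)(x)$. Applying $T$, we get
\[
G_{q\eps}=q^{-d}\sum_vG_\eps\circ\sigma_v\quad\text{on $\overline\Lambda_R$.}
\]
Hence the norm of $G_{q\eps}$ in $\ell^s(\overline\Lambda_R)$ is at most that of $G_\eps$.

The set $\overline\Lambda_R$ is finite and the functions $\Psi\circ\Phi_\lambda$ are locally constant, so $G_\eps=G$ on $\overline\Lambda_R$ when $\eps$ is small enough. Descending from $\delta$ to such an $\eps$, and then letting $R\to\infty$, we obtain
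\begin{equation}\label{eq:two}
\|G_\delta\|_s\leq\|G\|_s.
\end{equation}

\smallskip\noindent
(iii) By the orthogonality of characters, $\Psi(z)$ is the mean value of $\psi(uz)$ over $u\in B(1,\rho^{-1})$. Therefore
\[
|G(\xi,c)|\leq\rho\int_{B(1,\rho^{-1})}|\wh T(u\xi)|\,du.
\]
Since $\rho>1$, each such $u$ is a unit of $\sho$, and $\xi\mapsto u\xi$ permutes $(K/\sho)^n$. By Minkowski's inequality and~\eqref{eq:fibers},
\begin{equation}\label{eq:three}
\|G\|_s\leq(C\rho)^{1/s}\,\|\wh T\|_s.
\end{equation}
The theorem follows from~\eqref{eq:one}, \eqref{eq:two} and~\eqref{eq:three}.
\end{proof}

\chapter{Spectral synthesis}\label{ch:syn}

\section{Approximation by measures}

\subsubsection*{Pseudomeasures}

The elements of $A(K^n)$ supported by $\sho^n$ form the algebra $A(\sho^n)$ of absolutely convergent series
\[
f(y)=\sum_{\xi\in(K/\sho)^n}f_\xi\,\psi(\xi\cdot y),\qquad\|f\|_A=\sum_\xi|f_\xi|.
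\]
The finite sums are the locally constant functions. The characteristic function of a ball has norm $1$.

For a distribution $\nu$ on $\sho^n$, we set $\wh\nu(\xi)=\langle\nu,\psi(\xi\cdot y)\rangle$. If two locally constant functions coincide on $\supp\nu$, then $\nu$ takes the same value on them. If $\varphi$ is locally constant, then $\|\wh{\varphi\nu}\|_s\leq\|\varphi\|_A\|\wh\nu\|_s$.

A \emph{pseudomeasure} is a distribution $\nu$ such that $\wh\nu$ is bounded. The pseudomeasures form the dual space of $A(\sho^n)$, and they are a module over this algebra, with $\supp(f\nu)\subset\supp\nu$. For $E$ closed in $\sho^n$, the ideal $J(E)$ of $A(\sho^n)$ is the closure of the locally constant functions vanishing on $E$. Hence its orthogonal is the space of pseudomeasures supported by $E$.

We shall also use the classical fact that points are Ditkin sets. Since $\psi(\xi\cdot y)$ is constant on $B(y_0,\eps)$ for $|\xi|\leq\eps^{-1}$, we have
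\begin{equation}\label{eq:ditkin}
\|f\,\one_{B(y_0,\eps)}\|_A\leq2\sum_{|\xi|>1/\eps}|f_\xi|\quad\text{if $f(y_0)=0$,}
\end{equation}
and the right hand side tends to $0$ with $\eps$.

\subsubsection*{Generic points}

\begin{proposition}\label{pro:generic}
Let $E\subset\sho^n$ be a closed subanalytic set of dimension $d\geq1$. There is a closed subanalytic set $E'\subset E$ of dimension $<d$ with the following property. For each $y\in E\setminus E'$ there are a ball $W$ containing $y$, a finite positive measure $m$ on $E$ and a constant $C$ such that, for any distribution $\nu$ supported by $E\cap W$, one can find a sequence of measures $\nu_j=\varphi_jm$, with $\varphi_j$ locally constant, satisfying
\begin{enumerate}[\rm(a)]
\item for each $\xi$, $\wh{\nu_j}(\xi)=\wh\nu(\xi)$ when $j$ is large enough,
\item $\|\wh{\nu_j}\|_s\leq C\,\|\wh\nu\|_s$ for all $j$ and all $s\in[1,\infty]$.
\end{enumerate}
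\end{proposition}

\begin{proof}
(i) Decompose $E$ as in Theorem~\ref{th:basic}~(iv). Let $N_i=\Gamma_i(U_i)$ be the pieces of dimension $d$, and let $U'_i\subset U_i$ be given by Proposition~\ref{pro:perm}. We define $E'$ as the closure of the union of the other pieces, of the sets $\overline{N_i}\setminus N_i$ and of the sets $\Gamma_i(U_i\setminus U'_i)$. Then $\dim E'<d$.

Let $y\in E\setminus E'$. It belongs to one piece $N=\Gamma(U)$ of dimension $d$, and to the closure of no other piece. Let $\pi$ be the coordinate projection of which $\Gamma$ is a section. Then $\pi(y)\in U'$. Choose a ball $B$ centered at $\pi(y)$ as in Proposition~\ref{pro:perm}. If $W$ is a small enough ball containing $y$, we have $E\cap W\subset\Gamma(B)$. We take for $m$ the image by $\Gamma$ of the Haar measure of $B$.

\smallskip\noindent
(ii) Let $\nu$ be supported by $E\cap W$. Define a distribution $T$ on $B$ by $\langle T,\varphi\rangle=\langle\nu,\varphi\circ\pi\rangle$, where $\varphi$ is extended by $0$. Since $\Gamma\circ\pi$ is the identity on $\supp\nu$, we have $\wh T=\wh\nu$.

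Let $r$ be the radius of $B$, let $\delta=q^{-j}r$, and let $\nu_j$ be the image of the measure $T_\delta$ by $\Gamma$. It has the required form and $\wh{\nu_j}=\wh{T_\delta}$. Property~(a) holds because $\psi(\xi\cdot\Gamma)$ is locally constant on $B$. Property~(b) is Theorem~\ref{th:estimate}.
\end{proof}

\begin{corollary}\label{cor:step}
Let $E$ and $E'$ be as in Proposition~\ref{pro:generic}. Let $\nu$ be a pseudomeasure supported by $E$ and let $f\in A(\sho^n)$ vanish on $E$. Then $f\nu$ is supported by $E'$.
\end{corollary}

\begin{proof}
Let $y\in E\setminus E'$, let $W$ be as in the proposition and let $\varphi$ be a locally constant function supported by $W$. Apply the proposition to $\varphi\nu$. By (a), (b) with $s=\infty$ and dominated convergence,
\[
\langle f\nu,\varphi\rangle=\sum_\xi f_\xi\,\wh{\varphi\nu}(\xi)=\lim_j\sum_\xi f_\xi\,\wh{\nu_j}(\xi)=\lim_j\int_Ef\,d\nu_j=0.
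\]
Hence $f\nu$ vanishes on $W$.
\end{proof}

\section{Weak synthesis}

\begin{theorem}\label{th:main}
Let $d\geq1$ and let $E$ be a closed, locally subanalytic subset of $K^n$ of dimension $\leq d$. If $f_1,\dots,f_d\in A(K^n)$ vanish on $E$, then $f_1\cdots f_d\in J(E)$. In particular, $E$ is a set of weak synthesis.
\end{theorem}

\begin{proof}
(i) For $f\in A(K^n)$, the functions $f\,\one_{B(0,R)}$ converge to $f$ when $R\to\infty$. After a dilation, we may thus assume that $E\subset\sho^n$ and $f_i\in A(\sho^n)$. By the Hahn--Banach theorem, we have to show that $\langle\nu,f_1\cdots f_d\rangle=0$ for every pseudomeasure $\nu$ supported by $E$.

\smallskip\noindent
(ii) Set $E_0=E$. For $1\leq i\leq d$, set $E_i=E_{i-1}$ if $E_{i-1}$ is finite. Otherwise let $E_i$ be the set $E'_{i-1}$ of Proposition~\ref{pro:generic}. Then $E_d$ is finite. Set $\nu_0=\nu$ and $\nu_i=f_i\nu_{i-1}$. By Corollary~\ref{cor:step} and induction, $\nu_i$ is supported by $E_i$.

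\smallskip\noindent
(iii) For $\eps$ small enough, the balls $B(y,\eps)$ with $y\in E_d$ are disjoint, and
\[
\langle\nu,f_1\cdots f_d\rangle=\langle\nu_d,1\rangle
=\sum_{y\in E_d}\langle\nu_d,\one_{B(y,\eps)}\rangle
=\sum_{y\in E_d}\langle\nu_{d-1},f_d\,\one_{B(y,\eps)}\rangle.
\]
The last sum tends to $0$ with $\eps$ by~\eqref{eq:ditkin}.
\end{proof}

\begin{corollary}
Every closed, locally subanalytic subset of $K^n$ of dimension $\leq1$ is a set of synthesis. This applies in particular to all algebraic curves, singular or not.
\end{corollary}

\section{Closure of translates}

A distribution on $K^n$ is a linear form on the locally constant functions with compact support. Every distribution has a Fourier transform, which is again a distribution.

\begin{theorem}\label{th:PS}
Let $E$ be a closed, locally subanalytic subset of $K^n$ and let $1\leq s<\infty$. Assume that $E$ supports a non zero distribution whose Fourier transform belongs to $L^s(K^n)$. Then $E$ supports a non zero positive measure, with compact support, whose Fourier transform belongs to $L^s(K^n)$.
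\end{theorem}

\begin{proof}
Multiplying a distribution by the characteristic function of a ball convolves its Fourier transform with an integrable function. After a dilation, we may therefore assume that $E\subset\sho^n$ and that $E$ supports a distribution $\nu\neq0$ with $\|\wh\nu\|_s<\infty$. We may also replace $E$ by a closed subanalytic subset containing $\supp\nu$ and of the smallest possible dimension.

If $E$ is finite, the product of $\nu$ by a suitable locally constant function is a Dirac mass, and this gives the conclusion.

Otherwise, let $E'$ be as in Proposition~\ref{pro:generic}. By the minimality of the dimension, there is a point $y\in\supp\nu\setminus E'$. Apply the proposition to $\one_W\nu$, which is not $0$. By (a) and (b), there is a locally constant function $\varphi$ such that $\varphi m\neq0$ and $\|\wh{\varphi m}\|_s<\infty$. The measure $|\varphi|^2m=\overline\varphi\cdot\varphi m$ has the required properties.
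\end{proof}

\begin{corollary}\label{cor:wiener}
Let $1<s'<\infty$ and let $1/s+1/s'=1$. Let $f\in L^1(K^n)\cap L^{s'}(K^n)$ and assume that the zero set $E$ of $\wh f$ is locally subanalytic. Then the translates of $f$ span a dense subspace of $L^{s'}(K^n)$ if and only if $E$ supports no non zero finite positive measure with Fourier transform in $L^s(K^n)$. In particular, this property depends only on $E$.
\end{corollary}

\begin{proof}
By duality, the span of the translates fails to be dense if and only if there is $u\neq0$ in $L^s(K^n)$ with $f*u=0$.

\smallskip\noindent
(i) If $\mu$ is a measure as in the statement, then $\wh f\mu=0$, and we can take for $u$ the inverse Fourier transform of $\mu$.

\smallskip\noindent
(ii) Conversely, let $u$ be given and let $W$ be a ball disjoint from $E$. By Wiener's lemma there is $g\in L^1(K^n)$ with $\wh g\wh f=\one_W$. Since $(g*f)*u=0$, we have $\one_W\wh u=0$. Hence $\wh u$ is supported by $E$, and Theorem~\ref{th:PS} applies.
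\end{proof}

\begin{remark}
The ultrametric inequality is used in an essential way in~\eqref{eq:taub} and~\eqref{eq:tauz}. A map which is only approximately a translation moves a ball exactly as the translation does, and a small error in the phase is invisible to $\psi$. This is why nothing is lost in~\eqref{eq:two}, although the number of steps is unbounded. The characteristic $0$ is used to define $\tau$, and also in the results recalled in Chapter~\ref{ch:sub}.
\end{remark}

We leave the following questions open.
\begin{enumerate}[\rm(i)]
\item Can the exponent $d$ in Theorem~\ref{th:main} be lowered? We know no closed subanalytic subset of $K^n$ which fails to be a set of synthesis.
\item Is every algebraic subset of $\R^n$ a set of weak synthesis?
\item Do Theorems~\ref{th:main} and~\ref{th:PS} hold for algebraic sets over local fields of positive characteristic?
\end{enumerate}

\end{document}
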